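\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\ree}{{\mathbb{R}^{n+1}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\dhalf}{D_t^{1/2}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cl}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the parabolic Kato estimate]{A short proof of the Kato square root estimate for parabolic operators with an anti-symmetric part in BMO}
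\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K10; Secondary: 42B25, 47B44}
\keywords{Kato square root problem, parabolic operator, BMO, Carleson measure, local $T(b)$ theorem}

\begin{document}

\begin{abstract}
We give a short proof of the Kato square root estimate, due to Ataei and Nystr\"om, for parabolic operators whose coefficients are the sum of a bounded coercive complex matrix and a real anti-symmetric matrix in $\BMO$. The Carleson measure estimate comes from a telescoping sum of inverses of positive operators, which replaces the usual stopping time construction and decomposition into cones. The $\BMO$ condition is used only to know that the sesquilinear form is bounded.
\end{abstract}

\maketitle

\section{Introduction and the main result}

This paper concerns the parabolic operator
\begin{equation}\label{op}
\cH=\partial_t-\dv_x(A(x,t)\nabla_x),\qquad A=S+D,
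\end{equation}
on $\ree=\R^n\times\R$. The matrix $S$ is complex, bounded and coercive. The matrix $D$ is real and anti-symmetric, and it belongs to $\BMO$ in $x$, uniformly in $t$. Both are merely measurable. The precise hypotheses are \eqref{ellip} and \eqref{bmo} below. Unbounded coefficients of this kind arise when a divergence-free drift is written in divergence form, see \cite{SSSZ}.

\subsection{Statement of the main result}
Let $\E$ be the space of all $u\in\LL^2(\ree)$ for which $\nabla_xu$ and the half-order derivative $\dhalf u$ are square integrable. We give a new proof of the following theorem of Ataei and Nystr\"om \cite[Thm.~1.1]{AN}.

\begin{thm}\label{main}
Let $A=S+D$ satisfy \eqref{ellip} and \eqref{bmo}. With the domain $\dom(\cH)=\{u\in\E:\cH u\in\LL^2(\ree)\}$, the operator $\cH$ is maximal accretive in $\LL^2(\ree)$. Its square root has domain $\dom(\sqrt{\cH})=\E$, and
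\[
\|\sqrt{\cH}\,u\|_2\sim\|\nabla_xu\|_2+\|\dhalf u\|_2\qquad(u\in\E).
\]
The implicit constants depend only on $n$ and on the constants $c_1,c_2,c_3$ in \eqref{ellip} and \eqref{bmo}. All of this also holds for $\cH^*$.
\end{thm}

The elliptic Kato problem was solved by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMcT}. Escauriaza and Hofmann \cite{EH} extended the solution to coefficients with an anti-symmetric part in $\BMO$. For parabolic operators with $D=0$, time-independent coefficients were treated by Nystr\"om \cite{N1}, and measurable time dependence by Auscher, Egert and Nystr\"om \cite{AEN}. Ataei, Egert and Nystr\"om \cite{AAEN} then found a much simpler second-order proof, on which \cite{AN} is built. The same second-order scheme underlies the recent papers \cite{Haardt,N2}.

\subsection{The proof of Theorem \ref{main}}
We keep the outline of \cite{AHLMcT,AAEN,AN}. The theorem is reduced to a square function estimate for
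\[
\Theta_\lambda=\lambda^{-1}\bigl(1-(1+\lambda^2\cH)^{-1}\bigr),
\]
this operator is replaced by its principal part, and the coefficient $\gamma_\lambda$ of the principal part is shown to satisfy a Carleson condition. The hidden coercivity of Kaplan \cite{Kaplan}, the reduction to a square function and the test functions are those of the papers just cited. The use of test functions for square functions goes back to \cite{Semmes,AT}. The proof is simplified in three places.

The main change is in the passage from test functions to the Carleson condition. The established argument \cite{HLMc,AHLMcT} splits $\IC^n$ into narrow cones, runs a stopping time for each cone, and sums over the generations of stopping cubes. It is quoted in \cite{AN} from \cite[Lem.~8.5]{AAEN}. We use instead the operator version of the elementary inequality
\[
\sum_j\frac{a_j}{(1+a_1+\dots+a_j)^2}\le1\qquad(a_j\ge0).
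\]
The test functions serve only to control the denominators on each cube. This is Lemma \ref{tb}, whose proof is a few lines of Hilbert space algebra. Telescoping inequalities of this type are familiar from recursive least squares \cite{LW}, and inverses of accumulated matrices occur in the Bellman function of Culiuc and Treil \cite{CT}. We have not seen them used to prove a local $T(b)$ theorem.

Second, one energy inequality with a bounded exponential weight, in the manner of Davies \cite{Davies}, provides all the localization we need. It replaces the separate off-diagonal estimates in space and in time of \cite{AN}, together with the exhaustion and compactness argument used there. It requires no information on the size of $D$ beyond the boundedness of the form.

Third, we never apply a resolvent to $\dv_x(A\mathbf f)$ for a general vector field $\mathbf f$. As in the elliptic argument of \cite{EH}, we let $\gamma_\lambda=\Theta_\lambda x$. The error in the principal part approximation is then $\Theta_\lambda$ applied to a Taylor remainder, which we estimate by Plancherel's theorem, in the spirit of Dorronsoro \cite{Dor}. This removes the reverse H\"older inequality for gradients and the John--Nirenberg estimates used in \cite{AN}. It also removes the smoothing operators of \cite{AAEN,AN} and their comparison with dyadic averages.

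Besides textbook facts on Sobolev spaces, the dyadic maximal function and maximal accretive operators, we quote only the form bound \eqref{divcurl}, which is needed already to define $\cH$. No case of the Kato estimate and no $T(1)$ or $T(b)$ theorem is assumed.

\subsection{Organization of the paper}
Section \ref{prelim} fixes the notation and the hypotheses, and Section \ref{form} constructs the operator. The weighted inequality is proved in Section \ref{off} and the principal part approximation in Section \ref{pp}. Section \ref{final} contains the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and constants}
We write $z=(x,t)$, and $|z|$ is the Euclidean norm. We abbreviate $\nabla=\nabla_x$ and $\LL^2=\LL^2(\ree)$. The norm of $\LL^2$ is $\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ denotes both its inner product and the pairing between $\E^*$, the anti-dual of $\E$, and $\E$. For $\xi,\zeta\in\IC^n$ we put $\xi\cdot\zeta=\sum_i\xi_i\zeta_i$. Integrals without a domain are over $\ree$. A constant is \emph{structural} if it depends only on $n,c_1,c_2,c_3$. The symbols $\lesssim$, $\gtrsim$ and $\sim$ refer to structural constants.

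\subsection{The energy space}
Let $(\xi,\tau)$ be the Fourier variables. The operators $\dhalf$ and $H_t$ have symbols $|\tau|^{1/2}$ and $i\operatorname{sgn}\tau$, so that $\partial_t=\dhalf H_t\dhalf$. With $\ID=(\nabla,\dhalf)$ we have
\[
\|\ID u\|_2=\|\rho\,\hat u\|_2,\qquad \rho(\xi,\tau):=(|\xi|^2+|\tau|)^{1/2},
\]
and $\E$ is a Hilbert space with norm $(\|u\|_2^2+\|\ID u\|_2^2)^{1/2}$. The space $C_0^\infty(\ree)$ is dense in $\E$. Multiplication by a bounded smooth function with bounded first derivatives is bounded on $\E$, by the product rule and interpolation between $\LL^2(\R)$ and $\mathrm H^1(\R)$ in the variable $t$.

\subsection{Assumptions on the coefficients}
The measurable complex $n\times n$ matrix $S$ satisfies
\begin{equation}\label{ellip}
\Re(S(z)\xi\cdot\cl\xi)\ge c_1|\xi|^2,\qquad|S(z)\xi\cdot\zeta|\le c_2|\xi||\zeta|\qquad(\xi,\zeta\in\IC^n)
\end{equation}
with $c_1>0$. The matrix $D$ is measurable, real and anti-symmetric, and
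\begin{equation}\label{bmo}
\|D_{ij}(\cdot,t)\|_{\BMO(\R^n)}\le c_3\qquad\text{for all $i,j$ and almost every $t$.}
\end{equation}

\subsection{Compensated compactness}
Let $u,v\in C_0^\infty(\ree)$. By anti-symmetry, $D\nabla u\cdot\cl{\nabla v}$ is a sum of entries of $D$ multiplied by the Jacobians $\partial_iu\,\partial_j\cl v-\partial_ju\,\partial_i\cl v$. These have integral zero in $x$. We may therefore subtract from $D(\cdot,t)$ its mean over a fixed cube, and assume that $D$ is locally integrable on $\ree$.

By \cite{CLMS}, for fixed $t$ each Jacobian has norm at most $C_n\|\nabla u(\cdot,t)\|_{\LL^2(\R^n)}\|\nabla v(\cdot,t)\|_{\LL^2(\R^n)}$ in the Hardy space of $\R^n$, whose dual is $\BMO(\R^n)$ \cite{FS}. Integration in $t$ gives
\begin{equation}\label{divcurl}
\Bigl|\int D\nabla u\cdot\cl{\nabla v}\dd z\Bigr|\lesssim\|\nabla u\|_2\|\nabla v\|_2 .
\end{equation}
From now on \eqref{bmo} is used only through \eqref{divcurl}. Note also that
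\begin{equation}\label{skew}
\Re(D\xi\cdot\cl\xi)=0\qquad(\xi\in\IC^n).
\end{equation}

\subsection{Dyadic averages}
For $\lambda\in2^{\IZ}$, the dyadic cubes $\Delta$ of size $\ell(\Delta)=\lambda$ are the translates of $(0,\lambda]^n\times(0,\lambda^2]$ by $\lambda\IZ^n\times\lambda^2\IZ$. Two dyadic cubes are either nested or disjoint. We write $(f)_\Delta$ for the mean of $f$ over $\Delta$, and $\cA_\lambda f$ for the function which equals $(f)_\Delta$ on each $\Delta$ of size $\lambda$. All sums over $\lambda$ or $\mu$ run through $2^{\IZ}$.

\begin{lem}\label{trace}
If $\ell(\Delta)=1$ and $f\in\E$, then $|(\nabla f)_\Delta|^2\lesssim\int_\Delta(|f|^2+|f||\nabla f|)\dd z$. Consequently,
\[
\|\cA_1\nabla f\|_2^2\lesssim\|f\|_2^2+\|f\|_2\|\nabla f\|_2 .
\]
\end{lem}

\begin{proof}
For $g\in C^1([0,1])$ we have $|\int_0^1g'|^2\le4\sup|g|^2\le4\int_0^1(|g|^2+2|g||g'|)$. For smooth $f$, apply this on the segments of $\Delta$ parallel to the $x_i$-axis and use Jensen's inequality in the remaining variables. The general case follows by density, and the second estimate by summing over $\Delta$.
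\end{proof}

We also recall the dyadic form of Carleson's inequality.

\begin{lem}\label{carleson}
Suppose that $a_\Delta\ge0$ and $\sum_{\Delta\subset\Delta_0}a_\Delta\le C|\Delta_0|$ for every dyadic cube $\Delta_0$. Then $\sum_\Delta a_\Delta|(b)_\Delta|^2\le4C\|b\|_2^2$ for all $b\in\LL^2(\ree;\IC^n)$.
\end{lem}

\begin{proof}
Let $Mb(z)=\sup_{\Delta\ni z}|(b)_\Delta|$ and $s>0$. The set $\{Mb>s\}$ is the disjoint union of the maximal cubes with $|(b)_\Delta|>s$. Hence the sum of $a_\Delta$ over all cubes with $|(b)_\Delta|>s$ is at most $C|\{Mb>s\}|$. Integrate against $2s\dd s$ and use the dyadic maximal inequality $\|Mb\|_2\le2\|b\|_2$.
\end{proof}

\section{The sesquilinear form and maximal accretivity}\label{form}

By \eqref{ellip} and \eqref{divcurl}, the form $\mathfrak a(u,v)=\int A\nabla u\cdot\cl{\nabla v}\dd z$ extends from $C_0^\infty(\ree)$ to $\E$, and
\begin{equation}\label{abound}
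|\mathfrak a(u,v)|\le c_4\|\nabla u\|_2\|\nabla v\|_2,\qquad\Re\mathfrak a(u,u)\ge c_1\|\nabla u\|_2^2,
\end{equation}
with $c_4$ structural. The operator $\cH:\E\to\E^*$ is defined by
\[
\langle\cH u,v\rangle=\mathfrak a(u,v)+\langle H_t\dhalf u,\dhalf v\rangle .
\]
Put $\delta=c_1/(1+c_4)$ and $J=1+\delta H_t$. The operator $J$ is an isomorphism of $\E$. Since $H_t$ is a skew-adjoint isometry commuting with $\ID$, we obtain from \eqref{abound} that
\begin{equation}\label{hidden}
\Re\langle\cH u,u\rangle\ge0,\qquad\Re\langle\cH u,Ju\rangle\ge\delta\|\ID u\|_2^2,\qquad\Re\langle u,Ju\rangle=\|u\|_2^2 .
\end{equation}

\begin{lem}\label{res}
For $\lambda>0$ the operator $1+\lambda^2\cH:\E\to\E^*$ has a bounded inverse $\cE_\lambda$. The part of $\cH$ in $\LL^2$ is maximal accretive, and $\cE_\lambda$ is a contraction on $\LL^2$. The operator $\Theta_\lambda:=\lambda^{-1}(1-\cE_\lambda)$ satisfies
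\begin{equation}\label{energy}
\|\Theta_\lambda f\|_2+\|\ID\cE_\lambda f\|_2\lesssim\|\ID f\|_2\qquad(f\in\E).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{hidden}, the bounded form $\langle(1+\lambda^2\cH)u,Jv\rangle$ is coercive on $\E$, so the Lax--Milgram lemma yields $\cE_\lambda$. The part of $\cH$ in $\LL^2$ is accretive and $1+\cH$ maps $\dom(\cH)$ onto $\LL^2$. It is therefore maximal accretive, that is, $\|(\sigma+\cH)^{-1}\|\le1/\Re\sigma$ whenever $\Re\sigma>0$.

For $f\in\E$, the function $u=f-\cE_\lambda f$ solves $(1+\lambda^2\cH)u=\lambda^2\cH f$. Testing with $Ju$ gives
\[
\lambda^{-2}\|u\|_2^2+\delta\|\ID u\|_2^2\lesssim\|\ID f\|_2\|\ID u\|_2,
\]
and \eqref{energy} follows.
\end{proof}

The adjoint form defines the operator $-\partial_t-\dv_x(A^*\nabla_x)$, where $A^*=S^*-D$. The reflection $t\mapsto-t$ turns it into an operator of the form \eqref{op} with the same structural constants. Its resolvents are the adjoints $\cE_\lambda^*$, so its part in $\LL^2$ is the Hilbert space adjoint $\cH^*$. Thus every estimate for $\cH$ has a counterpart for $\cH^*$.

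The hypotheses are also invariant under translations and parabolic dilations. For $r>0$ let $\tilde A(x,t)=A(rx,r^2t)$ and $\tilde f(x,t)=r^{-1}f(rx,r^2t)$, and let $\tilde\Theta_\lambda$ be the operator associated with $\tilde A$. Then
\begin{equation}\label{scale}
(\ID\tilde f)(x,t)=(\ID f)(rx,r^2t),\qquad(\tilde\Theta_{\lambda/r}\tilde f)(x,t)=(\Theta_\lambda f)(rx,r^2t).
\end{equation}
This allows us to work at scale one.

\section{A weighted estimate for the resolvent}\label{off}

For $0<\theta\le1$ let $\phi(z)=\theta(1+|z|^2)^{1/2}$ and $w=e^{-\phi}$. Note that $|\nabla_{x,t}\phi|\le\theta$.

\begin{lem}\label{weight}
There is a structural choice of $\theta$ such that
\[
\|wu\|_2^2+\|\nabla(wu)\|_2^2\lesssim\Re\langle(1+\cH)u,w^2u\rangle\qquad(u\in\E).
\]
\end{lem}

\begin{proof}
Both sides are continuous on $\E$, so we may assume $u\in C_0^\infty(\ree)$. Put $v=wu$. Then $u=e^\phi v$ and $w^2u=e^{-\phi}v$. As $\Re\int\cl v\,\partial_tv\dd z=0$, the right-hand side equals
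\[
\int(1+\partial_t\phi)|v|^2\dd z+\Re\int A(\nabla v+v\nabla\phi)\cdot\cl{(\nabla v-v\nabla\phi)}\dd z .
\]
Let $N=\|v\|_2^2+\|\nabla v\|_2^2$. The first integral and the contribution of $S$ add up to at least $(\min\{1,c_1\}-C\theta)N$, with $C$ structural. By anti-symmetry, the contribution of $D$ is $\int D\nabla\phi\cdot\nabla|v|^2\dd z$.

To estimate it, fix a real $\eta\in C_0^\infty(\ree)$ with $\sum_{k\in\IZ^{n+1}}\eta(z-k)^2=1$. Put $v_k=\eta(\cdot-k)v$ and $\phi_k=\phi-\phi(k)$. Then $|v|^2=\sum_k|v_k|^2$, and \eqref{skew} gives the pointwise identity
\[
D\nabla\phi\cdot\nabla|v_k|^2=2\Re\bigl(D\nabla(\phi_kv_k)\cdot\cl{\nabla v_k}\bigr).
\]
On the support of $v_k$ we have $|\phi_k|+|\nabla\phi_k|\lesssim\theta$. Hence \eqref{divcurl} yields
\[
\Bigl|\int D\nabla\phi\cdot\nabla|v|^2\dd z\Bigr|\lesssim\theta\sum_k\bigl(\|v_k\|_2^2+\|\nabla v_k\|_2^2\bigr)\lesssim\theta N .
\]
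It remains to take $\theta$ small.
\end{proof}

We fix this $\theta$. Let $X$ be the Hilbert space of all $f$ with $wf\in\LL^2$. It contains the polynomials, and $\LL^2$ is dense in it. For each $y\in\ree$, the weight $w_y=w(\cdot-y)$ defines an equivalent norm on $X$.

\begin{lem}\label{extend}
The operator $\Theta_1$ extends continuously to $X$. The extension satisfies $\Theta_11=0$ and
\begin{equation}\label{local}
\|\Theta_1f\|_{\LL^2(\Delta)}\lesssim\|w_yf\|_2\qquad(f\in X,\ \ell(\Delta)=1,\ y\in\Delta).
\end{equation}
\end{lem}

\begin{proof}
For $f\in\LL^2$ and $u=\cE_1f$, Lemma \ref{weight} gives $\|wu\|_2^2\lesssim\|wf\|_2\|wu\|_2$. Hence $\|w\Theta_1f\|_2\lesssim\|wf\|_2$. By translation invariance of the hypotheses, the same holds with $w_y$ in place of $w$, uniformly in $y$. This provides the extension, and \eqref{local} follows because $w_y\gtrsim1$ on $\Delta$.

Choose $\chi\in C_0^\infty(\ree)$ equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. For $R\ge1$ let $\chi_R(z)=\chi(z/R)$ and $u=\Theta_1\chi_R\in\E$, so that $(1+\cH)u=\cH\chi_R$. The derivatives of $\chi_R$ vanish on the support of $\chi_{R/2}$. Thus $\langle\cH\chi_R,\chi_{R/2}\,g\rangle=0$ for $g\in C_0^\infty(\ree)$, and by density for $g\in\E$. With $v=wu$ and $m=(1-\chi_{R/2})w$, Lemma \ref{weight} now gives
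\[
\|v\|_2^2+\|\nabla v\|_2^2\lesssim|\langle\cH\chi_R,mv\rangle|=|\langle\partial_t\chi_R,mv\rangle+\mathfrak a(\chi_R,mv)| .
\]
Since $|m|+|\nabla m|\lesssim e^{-\theta R/2}$ and $\|\nabla_{x,t}\chi_R\|_2\lesssim R^{(n-1)/2}$, it follows from \eqref{abound} that
\[
\|w\Theta_1\chi_R\|_2=\|v\|_2\lesssim R^{(n-1)/2}e^{-\theta R/2}.
\]
Let $R\to\infty$. As $\chi_R\to1$ in $X$, we obtain $\Theta_11=0$.
\end{proof}

\section{The principal part approximation}\label{pp}

By \eqref{scale} with $r=\lambda$, each $\Theta_\lambda$ extends in the same way to a space containing the polynomials. For $\lambda\in2^{\IZ}$ and $b\in\LL^2(\ree;\IC^n)$ we define
\[
\gamma_\lambda:=(\Theta_\lambda x_1,\dots,\Theta_\lambda x_n),\qquad\Gamma_\lambda b:=\gamma_\lambda\cdot\cA_\lambda b .
\]
If $\ell(\Delta)=1$ and $y\in\Delta$, then $\Theta_1x_i=\Theta_1(x_i-y_i)$, and \eqref{local} shows that $\|\gamma_1\|_{\LL^2(\Delta)}\lesssim1$. The coordinate functions are fixed by the map $f\mapsto\tilde f$ in \eqref{scale}. Hence $\int_\Delta|\gamma_\lambda|^2\dd z\lesssim|\Delta|$ whenever $\ell(\Delta)=\lambda$, and so
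\begin{equation}\label{gamma}
\|\Gamma_\lambda b\|_2\lesssim\|\cA_\lambda b\|_2\le\|b\|_2 .
\end{equation}
In particular, $\cR_\lambda:=\Theta_\lambda-\Gamma_\lambda\nabla$ is bounded from $\E$ to $\LL^2$.

\begin{lem}\label{principal}
For all $f\in\E$ we have $\sum_\lambda\|\cR_\lambda f\|_2^2\lesssim\|\ID f\|_2^2$.
\end{lem}

\begin{proof}
Suppose first that $\hat f$ vanishes outside $\{\mu\le\rho<2\mu\}$. Then $f$ is smooth and bounded, and $\|\ID f\|_2\sim\mu\|f\|_2$. We claim that
\begin{equation}\label{ortho}
\|\cR_\lambda f\|_2\lesssim\min\{\lambda\mu,(\lambda\mu)^{-1/2}\}\,\|\ID f\|_2 .
\end{equation}
By \eqref{scale} we may assume $\lambda=1$. If $\mu\ge1$, then $\|\Theta_1f\|_2\le2\|f\|_2$, \eqref{gamma} and Lemma \ref{trace} give
\[
\|\cR_1f\|_2^2\lesssim\|f\|_2^2+\|f\|_2\|\nabla f\|_2\lesssim\mu^{-1}\|\ID f\|_2^2 .
\]

Let $\mu<1$. For $y\in\ree$ and $h=(h',h'')\in\R^n\times\R$ consider the Taylor remainder
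\[
r(y,h)=f(y+h)-f(y)-h'\cdot\nabla f(y).
\]
For fixed $y$, the function $z\mapsto r(y,z-y)$ belongs to $X$. Since $\Theta_11=0$, its image under $\Theta_1$ is $\Theta_1f-\gamma_1\cdot\nabla f(y)$. If $\ell(\Delta)=1$ and $y\in\Delta$, then \eqref{local} yields
\[
\|\Theta_1f-\gamma_1\cdot\nabla f(y)\|_{\LL^2(\Delta)}^2\lesssim\int w(h)^2|r(y,h)|^2\dd h .
\]
On $\Delta$, the mean over $y\in\Delta$ of the function on the left is $\cR_1f$. We integrate over $y\in\Delta$, use Jensen's inequality and sum over $\Delta$ to get
\[
\|\cR_1f\|_2^2\lesssim\int w(h)^2\|r(\cdot,h)\|_2^2\dd h .
\]
The function $r(\cdot,h)$ is obtained from $f$ by a Fourier multiplier of modulus
\[
\bigl|e^{i(h'\cdot\xi+h''\tau)}-1-ih'\cdot\xi\bigr|\le|h''\tau|+|h'\cdot\xi|^2\lesssim(1+|h|^2)\rho^2 .
\]
As $w$ decays exponentially, Plancherel's theorem gives $\|\cR_1f\|_2\lesssim\mu^2\|f\|_2\sim\mu\|\ID f\|_2$. This proves \eqref{ortho}.

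A general $f\in\E$ is the sum, convergent in $\E$, of the functions $f_\mu$ given by $\hat f_\mu=1_{\{\mu\le\rho<2\mu\}}\hat f$, $\mu\in2^{\IZ}$. By \eqref{ortho},
\[
\|\cR_\lambda f\|_2\lesssim\sum_\mu\min\{\lambda\mu,(\lambda\mu)^{-1/2}\}\,\|\ID f_\mu\|_2 .
\]
The lemma follows from Young's inequality for sequences, since $\sum_\mu\|\ID f_\mu\|_2^2=\|\ID f\|_2^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Maximal accretivity was proved in Lemma \ref{res}. We begin with the standard argument which deduces the rest of the theorem from the estimate
\begin{equation}\label{square}
\sum_\lambda\|\Theta_\lambda f\|_2^2\lesssim\|\ID f\|_2^2\qquad(f\in\E).
\end{equation}
We use the following facts about maximal accretive operators \cite[Ch.~V, \S3.11]{Kato}. There is a unique maximal accretive square root $\sqrt\cH$, its adjoint is $\sqrt{\cH^*}$, and $\dom(\cH)$ is a core for it. For $f\in\dom(\cH)$ it is given by $\sqrt\cH f=\frac2\pi\int_0^\infty\cE_\lambda\cH f\dd\lambda$.

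Put $Q_\lambda=(1-\cE_\lambda)\cE_\lambda$, so that $\lambda\partial_\lambda\cE_\lambda=-2Q_\lambda$. For $f\in\dom(\cH)$ we have $\Theta_\lambda f=\lambda\cE_\lambda\cH f$, and two integrations by parts turn the formula for the square root into the absolutely convergent integral
\begin{equation}\label{formula}
\sqrt\cH f=\frac{16}\pi\int_0^\infty Q_\lambda\Theta_\lambda f\,\frac{\mathrm d\lambda}\lambda .
\end{equation}
For $g\in\LL^2$ and $u=\cE_\lambda g$, accretivity gives $\Re\langle(1-\cE_\lambda)u,\cE_\lambda u\rangle\ge0$. Therefore
\[
-\lambda\partial_\lambda\|\cE_\lambda g\|_2^2=4\Re\langle(1-\cE_\lambda)u,u\rangle\ge4\|Q_\lambda g\|_2^2,
\]
and so $\int_0^\infty\|Q_\lambda g\|_2^2\dd\lambda/\lambda\le\frac14\|g\|_2^2$. The same is true for $Q_\lambda^*$. Moreover, if $\mu\le\lambda\le2\mu$ and $s=\mu^2/\lambda^2$, then
\[
\Theta_\lambda=\frac\lambda\mu\bigl(s+(1-s)\cE_\lambda\bigr)\Theta_\mu,
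\]
so that $\|\Theta_\lambda f\|_2\le2\|\Theta_\mu f\|_2$. Pairing \eqref{formula} with $g$, and using the Cauchy--Schwarz inequality and \eqref{square}, we find
\begin{equation}\label{upper}
\|\sqrt\cH f\|_2\lesssim\Bigl(\int_0^\infty\|\Theta_\lambda f\|_2^2\,\frac{\mathrm d\lambda}\lambda\Bigr)^{1/2}\lesssim\|\ID f\|_2\qquad(f\in\dom(\cH)).
\end{equation}

Now let $f\in\E$. By \eqref{energy} and \eqref{upper}, we have $\cE_\lambda f\to f$ in $\LL^2$ as $\lambda\to0$, and $\|\sqrt\cH\cE_\lambda f\|_2\lesssim\|\ID f\|_2$. The graph of $\sqrt\cH$ is weakly closed. Hence $f\in\dom(\sqrt\cH)$ and $\|\sqrt\cH f\|_2\lesssim\|\ID f\|_2$. By time reversal the same holds for $\cH^*$. For $f\in\dom(\cH)$, \eqref{hidden} then gives
\[
\delta\|\ID f\|_2^2\le|\langle\cH f,Jf\rangle|=|\langle\sqrt\cH f,\sqrt{\cH^*}Jf\rangle|\lesssim\|\sqrt\cH f\|_2\|\ID f\|_2 .
\]
Since $\dom(\cH)$ is a core and $\E$ is complete, it follows that $\dom(\sqrt\cH)\subset\E$ and that $\|\ID f\|_2\lesssim\|\sqrt\cH f\|_2$ on $\dom(\sqrt\cH)$. The argument for $\cH^*$ is the same. It remains to prove \eqref{square}.

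\subsection{Reduction of \eqref{square} to a Carleson measure estimate}
It suffices to show that
\begin{equation}\label{cm}
\sum_{\lambda\le\ell(\Delta_0)}\int_{\Delta_0}|\gamma_\lambda|^2\dd z\lesssim|\Delta_0|\qquad\text{for every dyadic cube $\Delta_0$.}
\end{equation}
Indeed, Lemma \ref{carleson} with $a_\Delta=\int_\Delta|\gamma_{\ell(\Delta)}|^2\dd z$ then gives $\sum_\lambda\|\Gamma_\lambda\nabla f\|_2^2\lesssim\|\nabla f\|_2^2$, and \eqref{square} follows from Lemma \ref{principal}.

\subsection{Construction of the test functions}

\begin{lem}\label{test}
There is a structural constant $K$ with the following property. For every dyadic cube $\Delta$ and every unit vector $\zeta\in\IC^n$ there exists $b\in\LL^2(\ree;\IC^n)$ such that
\begin{equation}\label{testing}
|(b)_\Delta-\zeta|\le\frac12,\qquad\|b\|_2^2+\sum_{\lambda\le\ell(\Delta)}\|\Gamma_\lambda b\|_2^2\le K|\Delta| .
\end{equation}
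\end{lem}

\begin{proof}
By Lemma \ref{principal}, we can take $b=\nabla f$ once we have found $f\in\E$ with
\[
|(\nabla f)_\Delta-\zeta|\le\frac12,\qquad\|\ID f\|_2^2+\sum_{\lambda\le\ell(\Delta)}\|\Theta_\lambda f\|_2^2\lesssim|\Delta| .
\]
By \eqref{scale} and a translation, we may assume that $\Delta=(0,1]^{n+1}$. Fix $\psi\in C_0^\infty(\ree)$ equal to $1$ near $\cl\Delta$, and let $L=(x\cdot\zeta)\psi$. Then $\nabla L=\zeta$ on $\Delta$ and $\|\ID L\|_2\lesssim1$. For $0<\epsilon<1$ put $f=\cE_\epsilon L$. By \eqref{energy},
\[
\|f-L\|_2\lesssim\epsilon,\qquad\|\ID f\|_2\lesssim1 .
\]
Lemma \ref{trace}, applied to $f-L$, gives $|(\nabla f)_\Delta-\zeta|^2\lesssim\epsilon$. We fix a structural $\epsilon$ for which the left-hand side is at most $1/4$. Finally, $\cH f=\epsilon^{-2}(L-f)$, so that $\|\Theta_\lambda f\|_2\le\lambda\|\cH f\|_2\lesssim\lambda/\epsilon$. This is square summable over dyadic $\lambda\le1$.
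\end{proof}

\subsection{Verifying the Carleson measure estimate}
In view of \eqref{gamma} and Lemma \ref{test}, the following lemma proves \eqref{cm}. It makes no reference to the operator $\cH$.

\begin{lem}\label{tb}
Let $\gamma_\lambda\in\LL^2_{\mathrm{loc}}(\ree;\IC^n)$, $\lambda\in2^{\IZ}$, be such that each $\Gamma_\lambda=\gamma_\lambda\cdot\cA_\lambda$ is bounded from $\LL^2(\ree;\IC^n)$ to $\LL^2$. Suppose that for every dyadic cube $\Delta$ and every unit vector $\zeta\in\IC^n$ there is a function $b$ satisfying \eqref{testing}. Then
\[
\sum_{\lambda\le\ell(\Delta_0)}\int_{\Delta_0}|\gamma_\lambda|^2\dd z\le16nK^2|\Delta_0|\qquad\text{for every dyadic cube $\Delta_0$.}
\]
\end{lem}

\begin{proof}
Fix a smallest scale $\lambda_0\in2^{\IZ}$, and define on $\LL^2(\ree;\IC^n)$ the bounded self-adjoint operators
\[
T_\lambda:=1+\sum_{\lambda_0\le\mu\le\lambda}\Gamma_\mu^*\Gamma_\mu\ge1 .
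\]
In particular, $T_{\lambda_0/2}=1$. For any such operator $T$ and any $g,u$, expanding $\|T^{1/2}u-T^{-1/2}g\|_2^2\ge0$ gives
\begin{equation}\label{var}
\langle T^{-1}g,g\rangle\ge2\Re\langle g,u\rangle-\langle Tu,u\rangle .
\end{equation}
We use this inequality twice.

First, let $\lambda\ge\lambda_0$, and take $T=T_{\lambda/2}=T_\lambda-\Gamma_\lambda^*\Gamma_\lambda$ and $u=T_\lambda^{-1}g$. Then \eqref{var} reads
\[
\langle T_{\lambda/2}^{-1}g,g\rangle\ge\langle T_\lambda^{-1}g,g\rangle+\|\Gamma_\lambda T_\lambda^{-1}g\|_2^2 .
\]
Summation over $\lambda$ telescopes, and we obtain
\begin{equation}\label{tele}
\sum_{\lambda\ge\lambda_0}\|\Gamma_\lambda T_\lambda^{-1}g\|_2^2\le\|g\|_2^2 .
\end{equation}

Second, let $\ell(\Delta)=\lambda\ge\lambda_0$, and define an $n\times n$ matrix $G_\Delta$ by
\[
G_\Delta\zeta:=\bigl(T_\lambda^{-1}(\zeta1_\Delta)\bigr)_\Delta\qquad(\zeta\in\IC^n).
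\]
It is Hermitian because $T_\lambda^{-1}$ is self-adjoint. Given a unit vector $\zeta$, the function $b$ in \eqref{testing} satisfies $\Re\langle\zeta1_\Delta,b\rangle\ge|\Delta|/2$ and $\langle T_\lambda b,b\rangle\le K|\Delta|$. Taking $T=T_\lambda$, $g=\zeta1_\Delta$ and $u=b/(2K)$ in \eqref{var}, we find
\[
|\Delta|\,G_\Delta\zeta\cdot\cl\zeta=\langle T_\lambda^{-1}g,g\rangle\ge\frac{|\Delta|}{2K}-\frac{|\Delta|}{4K}=\frac{|\Delta|}{4K}.
\]
Thus all eigenvalues of $G_\Delta$ are at least $1/(4K)$.

Now let $e_1,\dots,e_n$ be the standard basis of $\IC^n$, and put $g_i=e_i1_{\Delta_0}$. Suppose that $\Delta\subset\Delta_0$ has size $\lambda\ge\lambda_0$. For $\mu\le\lambda$, multiplication by $1_\Delta$ commutes with $\cA_\mu$, hence with $\Gamma_\mu^*\Gamma_\mu$. It therefore commutes with $T_\lambda^{-1}$, and $1_\Delta T_\lambda^{-1}g_i=T_\lambda^{-1}(e_i1_\Delta)$. Consequently, almost everywhere on $\Delta$,
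\[
\sum_{i=1}^n|\Gamma_\lambda T_\lambda^{-1}g_i|^2=\sum_{i=1}^n|\gamma_\lambda\cdot G_\Delta e_i|^2=|G_\Delta\cl{\gamma_\lambda}|^2\ge\frac{|\gamma_\lambda|^2}{16K^2}.
\]
We integrate over $\Delta$, sum over all such cubes, and apply \eqref{tele} to each $g_i$. The result is
\[
\sum_{\lambda_0\le\lambda\le\ell(\Delta_0)}\int_{\Delta_0}|\gamma_\lambda|^2\dd z\le16K^2\sum_{i=1}^n\|g_i\|_2^2=16nK^2|\Delta_0| .
\]
Letting $\lambda_0\to0$ proves the lemma.
\end{proof}

This establishes \eqref{cm}, hence \eqref{square}, and the proof of Theorem \ref{main} is complete.

\end{document}
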